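\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{Span}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2}\par\smallskip}

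\title{Instability of multi-vortex travelling waves in the\\ Gross--Pitaevskii equation in $\R^2$ for small speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besides the vortex pair, the planar Gross--Pitaevskii equation has slow travelling waves with $6,12,20,\dots$ vortices, constructed by Liu and Wei. We show that every slow travelling wave made of more than two vortices of degree $\pm1$, at mutual distances comparable to the inverse of the speed, is linearly unstable. We obtain exponentially growing modes and orbital instability for all such waves with six vortices, and for all the nondegenerate ones. The six-vortex configuration of Liu and Wei is spectrally stable for the point vortex system, so that its instability is due to the emission of sound. The main step is to prove that the linearized equation has no embedded eigenvalue of nonpositive energy.
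\end{abstract}

\section{Introduction and statement of the results}

This paper is about the Gross--Pitaevskii equation in the plane,
\[ i\partial_t\mathfrak u+\Delta\mathfrak u+(1-|\mathfrak u|^2)\mathfrak u=0, \tag{GP} \]
a model for superfluids, whose energy is $\frac12\int|\nabla\mathfrak u|^2+\frac14\int(1-|\mathfrak u|^2)^2$. Its vortices of degree $\pm1$ are the stationary solutions $V_{\pm1}=f(r)e^{\pm i\theta}$, where $f$ increases from $0$ to $1$. They satisfy $1-f+|\nabla V_{\pm1}|\le K/(1+r)$, see \cite{HH}. A travelling wave of speed $c>0$ is a solution $\mathfrak u=Q(x_1,x_2+ct)$ of finite energy. Its profile solves
\[ ic\,\partial_2Q+\Delta Q+(1-|Q|^2)Q=0. \tag{TW$_c$} \]
We identify $\R^2$ with $\C$, and write $(f,g)=\re(f\bar g)$ and $\langle f,g\rangle=\int_{\R^2}(f,g)$. Spaces of complex valued functions are real vector spaces. When we complexify them, the new imaginary unit is denoted by $\ii$.

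\subsection{Travelling waves with several vortices}

For small $c$ there is a travelling wave with two vortices at distance close to $2/c$ \cite{JR,BS}. Chiron and Pacherie showed that it is nondegenerate, of Morse index one and spectrally stable \cite{CP1}. They then identified it with the minimizer of the energy at fixed momentum \cite{CP2}, which is orbitally stable by \cite{CM}. Waves of Morse index at most one are now known to exist at every subsonic speed \cite{GLQW}.

There are other travelling waves. Excited branches were found numerically by Chiron and Scheid \cite{CS}. Liu and Wei \cite{LW} constructed slow waves with $m(m+1)$ vortices placed at the roots of Adler--Moser polynomials, for all $m\le34$, and for larger $m$ under a simplicity assumption on these roots. To our knowledge, it has not been decided for any of these waves with $m\ge2$ whether it is stable. We study this question in the following class, which contains them and requires no symmetry.

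\begin{definition}
Let $z_1,\dots,z_N\in\C$ be distinct, and $d_1,\dots,d_N\in\{\pm1\}$. A sequence of travelling waves $Q_n$ with speeds $c_n\to0$ is an \emph{$N$-vortex sequence} with configuration $(z_j,d_j)$ if there are points $\xi_{j,n}$ such that
\begin{equation}\label{hyp}
\frac{c_n}2\,\xi_{j,n}\to z_j,\qquad \Big\|Q_n-\prod_{j=1}^NV_{d_j}(\cdot-\xi_{j,n})\Big\|_{L^\infty(\R^2)}\to0 .
\end{equation}
\end{definition}

Write $z_{jk}=z_j-z_k$. The configuration is necessarily an equilibrium (Lemma \ref{balance}) of the point vortex system in a moving frame,
\begin{equation}\label{kirch}
\frac{d\bar z_j}{dt}=-2i\,\mathcal F_j,\qquad \mathcal F_j:=1+\sum_{k\ne j}\frac{d_k}{z_{jk}} .
\end{equation}
The linearization of \eqref{kirch} is $\dot v=Tv$ for $v\in\C^N$, where
\begin{equation}\label{defA}
(Av)_j:=\sum_{k\ne j}d_k\frac{v_j-v_k}{z_{jk}^2},\qquad Tv:=\overline{2iAv},\qquad T^2=4\bar AA .
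\end{equation}
We denote by $\nu$ the number of nonzero eigenvalues of the matrix $\bar AA$, with algebraic multiplicity. It counts the oscillating modes of $T$ as well as the growing ones.

\subsection{Instability results}

\subsubsection{Linear instability}

In the moving frame, (GP) linearized at a travelling wave $Q$ is $\partial_t\varphi=G\varphi$, where $G:=-iL$ and
\[ L\varphi:=-\Delta\varphi-ic\,\partial_2\varphi-(1-|Q|^2)\varphi+2(Q,\varphi)Q . \]
Fix $R$ such that $|Q|\ge1/2$ outside $B(0,R)$, and write there $\varphi=Q\psi$, $\psi=\psi_1+i\psi_2$. The energy space $X$ consists of the $\varphi\in H^1_{\rm loc}$ for which
\[ \|\varphi\|_X^2:=\|\varphi\|^2_{H^1(B(0,R+1))}+\int_{|x|>R}|\nabla\psi|^2+\psi_1^2<\infty . \]
This is the expanded energy space of \cite{CP1}. The form $\B(\varphi)=\langle L\varphi,\varphi\rangle$ and the linearized flow $U(t)$ extend to $X$, see section \ref{sec3}. The Morse index $n^-(L)$ is the largest dimension of a subspace on which $\B$ is negative definite. The invariances of (GP) give
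\[ \Sy:=\Span_\R(iQ,\partial_1Q,\partial_2Q)\subset\ker L:=\{\varphi\in X,\ L\varphi=0\}, \]
and $Q$ is \emph{nondegenerate} if $\ker L=\Sy$.

A change of speed always produces a drift along $\Sy$. We therefore call $Q$ \emph{linearly stable} if $\dist_X(U(t)\varphi,\Sy)$ is bounded for every $\varphi\in X$. We denote by $n_u(Q)$ the number of eigenvalues of $G$ on $X_\C$ with positive real part, counted with algebraic multiplicity.

\begin{theorem}\label{main}
Let $(Q_n)$ be an $N$-vortex sequence with $N>2$. Then $N\ge6$, and the following holds for $n$ large.
\begin{enumerate}[(i)]
\item $Q_n$ is linearly unstable: there is $\varphi\in X$ such that $\dist_X(U(t)\varphi,\Sy)\ge t$ for all large $t$.
\item $n_u(Q_n)\ge\nu$.
\item If $Q_n$ is nondegenerate, then $n_u(Q_n)\ge n^-(L)-2\ge N/2-2\ge1$.
\end{enumerate}
\end{theorem}

The growth in $(i)$ can thus be taken exponential, unless $Q_n$ is degenerate and, at the same time, $\bar AA$ is nilpotent. The second condition fails as soon as the explicit number
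\begin{equation}\label{trace}
\tr\bar AA=\sum_j\Big|\sum_{k\ne j}\frac{d_k}{z_{jk}^2}\Big|^2+\sum_{j\ne k}\frac{d_jd_k}{|z_{jk}|^4}
\end{equation}
is not zero. We show in Lemma \ref{six} that this number is negative for all equilibria with $N=6$. For $N>6$ we do not exclude that both conditions hold, and in that case we only prove polynomial growth.

\subsubsection{Orbital instability and the case of six vortices}

\begin{corollary}\label{orb}
Let $(Q_n)$ be as in Theorem \ref{main} and $n$ be large. If $\nu\ge1$, or if $Q_n$ is nondegenerate, then $Q_n$ is orbitally unstable. More precisely, there is $\delta_0>0$ such that, for every $\delta>0$, some solution of (GP) satisfies $\|\mathfrak u(0)-Q_n\|_{H^3}\le\delta$ and, at some time $t>0$,
\[ \inf_{y\in\R^2,\ \gamma\in\R}\|\mathfrak u(t)-e^{i\gamma}Q_n(\cdot-y)\|_{L^2(B(-c_nte_2,1))}\ge\delta_0 . \]
\end{corollary}

\begin{corollary}\label{cor6}
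For every $6$-vortex sequence and $n$ large, $n_u(Q_n)\ge2$ and $Q_n$ is orbitally unstable. For the symmetric configuration of \cite{LW}, the spectrum of $T$ is $\{0,\pm2^{7/3}\ii\}$, and the unstable eigenvalues of $Q_n$ have real parts $o(c_n^2)$.
\end{corollary}

The system \eqref{kirch} describes (GP) on times of order $c^{-2}$ \cite{CJ,LX,BJS}. For the six-vortex wave of Liu and Wei, the exponential instability is invisible on that time scale.

\subsection{Absence of embedded eigenvalues of nonpositive energy}

A large Morse index does not by itself imply instability. In the index formula of Lin and Zeng \cite{LZ}, the negative directions of $\B$ may all be carried by purely imaginary eigenvalues. The next result rules this out. We extend $\B$ to $X_\C$ as a Hermitian form.

\begin{theorem}\label{embedded}
Let $(Q_n)$ be an $N$-vortex sequence. For $n$ large, if $\varphi\in X_\C\setminus\{0\}$ and $G\varphi=\ii\mu\varphi$ with $\mu\in\R\setminus\{0\}$, then $\B(\varphi)>0$.
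\end{theorem}

The idea that a mode of negative energy grows when it radiates is classical. It appears in the work of Broadbent and Moore on compressible vortices \cite{BM}, and in Friedman's ergosphere instability \cite{Fr}, which Moschidis proved by Carleman estimates \cite{Mo}. For Schr\"odinger equations, embedded eigenvalues of negative energy are known to turn into unstable ones under perturbations that satisfy a Fermi golden rule \cite{Gr,CPV}. We do not assume or compute such a rule. We use instead a version of Rellich's theorem that is uniform at low frequency. It forces all the multipole moments of an eigenfunction to vanish as $c\to0$. An eigenfunction of nonpositive energy has to displace the vortices, and any displacement has a nonzero moment.

\subsection{Plan of the proofs}

Section \ref{sec2} contains estimates on $Q_n$ and the study of the matrix $A$. In section \ref{sec3} we define the linearized flow on $X$ and bound the length of the Jordan chains generated by translations. In section \ref{sec4} we show that $\B$ is coercive up to the $2N$ displacements of the vortices, and that these displacements are governed by $T$. Theorem \ref{embedded} is proved in section \ref{sec5}. In section \ref{sec6} we combine these results with a theorem of Pontryagin to obtain Theorem \ref{main} and its corollaries.

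In sections \ref{sec2}, \ref{sec4} and \ref{sec5}, $K$ denotes positive constants independent of $n$, the notation $o(1)$ refers to $n\to\infty$, and $n$ is taken large.

\section{Properties of the travelling waves}\label{sec2}

We fix an $N$-vortex sequence, and set
\[ \ep:=\frac{c_n}2,\qquad u(x):=Q_n(x/\ep),\qquad \delta(x):=\min_j|x-\ep\xi_{j,n}|,\qquad \Z:=\{z_1,\dots,z_N\}. \]
Then $2i\partial_2u+\Delta u+\ep^{-2}(1-|u|^2)u=0$. We also set $\theta_*:=\sum_jd_j\arg(x-z_j)$ and $u_*:=e^{i\theta_*}$.

\subsection{Estimates near and away from the vortices}

By \eqref{hyp} and elliptic regularity, all the derivatives of $Q_n$ are bounded uniformly in $n$. By interpolation, the convergence in \eqref{hyp} holds in every $C^k(\R^2)$. In particular, for some constants $\vartheta_j$,
\begin{equation}\label{core}
Q_n(\xi_{j,n}+\cdot)\to e^{i\vartheta_j}V_{d_j}\quad\text{in }C^k_{\rm loc}(\R^2).
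\end{equation}

\begin{lemma}\label{outer}
There is $D_0$ such that $u$ does not vanish on $\{\delta\ge D_0\ep\}$. On this set, writing locally $u=\rho e^{i\theta}$, we have for $m=0,1,2$
\[ |\nabla^{m+1}\theta|\le K\delta^{-m-1},\qquad|\nabla^m(1-\rho)|\le K\ep^2(\delta^{-2}+\delta^{-1})\delta^{-m}. \]
Moreover $u\to u_*$ in $C^2_{\rm loc}(\R^2\setminus\Z)$.
\end{lemma}

\begin{proof}
We work with $Q_n=(1-s)e^{i\theta}$ on a ball $B_0=B(y_0,R)$, where $2R=\min_j|y_0-\xi_{j,n}|\ge D_0$. By \eqref{hyp} in $C^1$, the oscillation of $\theta$ on $B_0$ is at most $K$, and $\sigma:=c+\sup_{B_0}(|s|+|\nabla\theta|)$ is as small as we wish if $D_0$ and $n$ are large. Equation (TW$_c$) reads
\begin{equation}\label{madelung}
\begin{aligned}
\Delta\theta&=\dv F_1,& F_1&:=(2s-s^2)(\nabla\theta+\tfrac c2e_2),\\
(2-\Delta)s&=F_2,& F_2&:=3s^2-s^3+(1-s)(|\nabla\theta|^2+c\,\partial_2\theta).
\end{aligned}
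\end{equation}
For $B(y,r)\subset B_0$, let $\|f\|_{y,r}$ be the norm of $f(y+r\,\cdot)$ in $C^{2,1/2}(B(0,1))$. Then
\begin{equation}\label{schauder}
\|\nabla\theta\|_{y,r/2}\le\frac Kr+K\|F_1\|_{y,r},\qquad\|s\|_{y,r/2}\le\frac K{(1+r)^2}+K\|F_2\|_{y,r}.
\end{equation}
The first inequality is the Schauder estimate. For the second one, subtract from $s$ the function $(2-\Delta)^{-1}(\chi F_2)$, where $\chi$ is a cutoff in $B(y,r)$ equal to $1$ on $B(y,3r/4)$. This function is a convolution with an integrable kernel, so its norm is at most $K\|F_2\|_{y,r}$. The remainder solves $\Delta s_0=2s_0$ on $B(y,3r/4)$, hence $\|s_0\|_{y,r/2}\le Ke^{-r/10}\sup|s_0|$.

Let $M(y,r)=\|\nabla\theta\|_{y,r}+\|s\|_{y,r}$. The product estimate $\|fg\|\le K(\|f\|_\infty\|g\|+\|f\|\|g\|_\infty)$ gives $\|F_1\|_{y,r}+\|F_2\|_{y,r}\le K\sigma M(y,r)$. Let $S<\infty$ be the supremum of $rM(y,r)$ over the balls with $B(y,2r)\subset B_0$. For such a ball, by \eqref{schauder},
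\[ rM(y,r)\le Kr\sup_{y'\in B(y,r)}M(y',r/4)\le K+K\sigma S . \]
Thus $S\le K$, and $M(y_0,R/2)\le K/R$. It follows that $\|F_2\|_{y_0,R/2}\le K(R^{-2}+c/R)$, and \eqref{schauder} gives the same bound for $\|s\|_{y_0,R/4}$. After scaling, these are the stated estimates. They also bound $u$ in $C^{2,1/2}_{\rm loc}(\R^2\setminus\Z)$, and \eqref{hyp} identifies its limit.
\end{proof}

\subsection{The limiting configuration}

The identities of this subsection on the function
\[ w(z):=1+\sum_j\frac{d_j}{z-z_j} \]
are classical in the theory of point vortex equilibria, see \cite{LW} and the references there.

\begin{lemma}\label{balance}
We have $\mathcal F_j=0$ for all $j$, $\sum_jd_j=0$, $N\ne4$ and $\rank A\ge N/2$.
\end{lemma}

\begin{proof}
The function $W=e^{ix_2}u$ solves $\Delta W+W+\ep^{-2}(1-|W|^2)W=0$. Hence the tensor
\[ 2(\partial_lW,\partial_mW)-\delta_{lm}\Big(|\nabla W|^2+\frac{(1-|W|^2)^2}{2\ep^2}-|W|^2\Big) \]
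is divergence free, and its flux through a small circle around $z_j$ is zero. We pass to the limit with Lemma \ref{outer}. Since $(\partial_2+i\partial_1)(x_2+\theta_*)=w$, we get $\oint w^2dz=0$, that is $\mathcal F_j=0$. Then $\sum d_j=\sum d_j\mathcal F_j=0$.

For any configuration and $d=\pm1$, a decomposition in partial fractions gives
\begin{equation}\label{riccati}
w^2-dw'=1+2\sum_{d_k=d}\frac1{(z-z_k)^2}+\sum_k\frac{2d_k\mathcal F_k}{z-z_k}.
\end{equation}
At an equilibrium, $w=d_j\zeta^{-1}-A_{jj}\zeta+O(\zeta^2)$ with $\zeta=z-z_j$, and therefore $w^2-d_jw'=2\zeta^{-2}-d_jA_{jj}+O(\zeta^2)$. Comparing with \eqref{riccati}, we find
\begin{equation}\label{locus}
-d_jA_{jj}=1+2\sum_{k\ne j,\ d_k=d_j}z_{jk}^{-2},\qquad\sum_{k\ne j,\ d_k=d_j}z_{jk}^{-3}=0 .
\end{equation}
The second identity excludes $N=4$.

The differential of $(\mathcal F_j)_j$ is $-A$. Suppose that $Av=0$ and that $v_j=0$ whenever $d_j=-1$. Differentiating \eqref{riccati} with $d=-1$ in the direction $v$ gives $\dot w'+2w\dot w=0$, where $\dot w=\sum d_jv_j(z-z_j)^{-2}$. If $\dot w\ne0$, then $\dot w'/\dot w\to0$ at infinity, whereas $w\to1$. So $v=0$, and $\dim\ker A\le N/2$.
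\end{proof}

\begin{lemma}\label{six}
Let $N=6$. Up to a translation, there is $\tau\in\C\setminus\{0,1\}$ such that the negative vortices are the roots of $z^3=\tau$ and the positive ones are the roots of $(z-1)^3=\tau-1$. We have
\begin{equation}\label{trace6}
\tr\bar AA=-2\,\frac{1+\big(|\tau|^{4/3}-|\tau-1|^{4/3}\big)^2}{|\tau(\tau-1)|^{4/3}}<0,
\end{equation}
and $\nu\ge2$. If $\tau=1/2$, which is the configuration of \cite{LW}, the spectrum of $T$ is $\{0,\pm2^{7/3}\ii\}$.
\end{lemma}

\begin{proof}
By \eqref{locus}, the vortices of each sign form an equilateral triangle. We may assume that they are the roots of $z^3=\tau$ and of $(z-z_+)^3=\tau_+$, with $\tau\tau_+\ne0$. At infinity,
\[ w=1+3z_+z^{-2}+3z_+^2z^{-3}+3(z_+^3+\tau_+-\tau)z^{-4}+O(z^{-5}), \]
while $w^2+w'=1+6z^{-2}+O(z^{-5})$ by \eqref{riccati}. This gives $z_+=1$ and $\tau_+=\tau-1$. Conversely, substitution in \eqref{riccati} shows that each $\tau\ne0,1$ gives an equilibrium.

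Write the vortices as $\alpha$ and $1+\beta$, where $\alpha^3=\tau$ and $\beta^3=\tau-1$, and put $a=|\alpha|^4$, $b=|\beta|^4$. By \eqref{locus}, the diagonal entries of $A$ are $1+\frac23\alpha^{-2}$ and $-1-\frac23\beta^{-2}$. They contribute $6+\frac43(a^{-1}+b^{-1})$ to \eqref{trace}. The pairs of the same sign contribute $\frac23(a^{-1}+b^{-1})$. For the other pairs, the relation $1+\beta^3-\alpha^3=0$ gives
\[ (1+\beta-\alpha)(1+\alpha^2+\beta^2+\alpha-\beta+\alpha\beta)=3\alpha\beta . \]
Squaring, and using the relation once more, we get
\[ \frac1{(1+\beta-\alpha)^2}=\frac{1+\alpha^4+\beta^4+\alpha^2+\beta^2+\alpha^2\beta^2}{3\alpha^2\beta^2}. \]
The six monomials in the numerator are orthogonal for the sum over the nine choices of $(\alpha,\beta)$. Hence the pairs of opposite signs contribute $-2(1+a^2+b^2+a+b+ab)/(ab)$. The three contributions add up to \eqref{trace6}, so $\nu\ge1$. If $\nu=1$, then $T$ is antilinear on the complex line $T^{2N}\C^N$, and its square is nonnegative there. This contradicts \eqref{trace6}.

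Let $\tau=1/2$. The map $z\mapsto1-z$ exchanges the two triangles, so $A$ exchanges the spaces of even and odd vectors, both of dimension three. The kernel of $A$ contains two even vectors, namely the constant vector and the derivative of the configuration with respect to $\tau$. Thus $\bar AA$ preserves both spaces and has rank at most one on each. Its two traces are complex conjugates. They are real, because the configuration is invariant under $z\mapsto\bar z$. By \eqref{trace6} both equal $-2^{8/3}$, and we conclude with $T^2=4\bar AA$.
\end{proof}

\section{The linearized equation in the energy space}\label{sec3}

In this section $Q$ is any nonconstant travelling wave with $0<c<\sqrt2$, and constants may depend on $Q$. The function $Q$ is real analytic, all its derivatives are bounded, and $\nabla Q\in H^k$ for all $k$. Where $Q\ne0$, we write $Q=\rho e^{i\theta}$ and
\[ b:=2\nabla\theta+ce_2,\qquad\Delta_\rho:=\rho^{-2}\dv(\rho^2\nabla\,\cdot\,). \]
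By (TW$_c$), $\dv(\rho^2b)=0$.

\subsection{The quadratic form and the flow}

Using (TW$_c$), we find that $G(Q\psi)=Q(\dot\psi_1+i\dot\psi_2)$, where
\begin{equation}\label{mult}
\dot\psi_1=-\Delta_\rho\psi_2-b\cdot\nabla\psi_1,\qquad\dot\psi_2=\Delta_\rho\psi_1-2\rho^2\psi_1-b\cdot\nabla\psi_2 .
\end{equation}
In particular $G$ is bounded from $X$ to $H^{-1}$. The density of $\B$ is
\[ q(\varphi):=|\nabla\varphi|^2-c(i\partial_2\varphi,\varphi)-(1-|Q|^2)|\varphi|^2+2(Q,\varphi)^2 . \]
Expanding $\varphi=Q\psi$ gives $q(\varphi)=\tilde q(\psi)+\dv\Xi(\psi)$, with
\begin{equation}\label{gs}
\tilde q(\psi):=\rho^2\big(|\nabla\psi|^2+2\rho^2\psi_1^2+2\psi_1\,b\cdot\nabla\psi_2\big),\qquad\Xi(\psi):=|\psi|^2\rho\nabla\rho-\psi_1\psi_2\,\rho^2b .
\end{equation}
For a ball $\Omega$ with outer normal $\mathbf n$, and with no zero of $Q$ on its boundary, we set
\[ \B_\Omega(\varphi):=\int_\Omega q(\varphi)-\int_{\partial\Omega}\Xi(\psi)\cdot\mathbf n . \]
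If finitely many disjoint balls $\Omega_j$ contain the zeros of $Q$ in their interiors, then for test functions
\begin{equation}\label{split}
\B(\varphi)=\sum_j\B_{\Omega_j}(\varphi)+\int_{\R^2\setminus\bigcup\Omega_j}\tilde q(\psi).
\end{equation}
Test functions are dense in $X$: truncate $\psi_2$ at a large height, then use a logarithmic cutoff. So \eqref{split} is the continuous extension of $\B$ to $X$. We also write $\B$ for the associated bilinear form. Its kernel is $\ker L$. The bilinear form of $\tilde q$ vanishes when one argument is the constant $i$, and $L(iQ)=0$. Therefore
\begin{equation}\label{phase}
\B_\Omega(\varphi+\gamma iQ)=\B_\Omega(\varphi)\quad\text{for }\gamma\in\R .
\end{equation}

The operator $G$ is a bounded perturbation of $i\Delta-c\partial_2$. It generates a group $U(t)$ on every $H^k$, $k\in\mathbb Z$, with domain $H^{k+2}$. For $\varphi\in X$ we define
\[ U(t)\varphi:=\varphi+\int_0^tU(s)G\varphi\,ds . \]
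As $G\varphi\in H^{-1}$, the integral is a continuous function of $t$ with values in $H^1\subset X$. This defines a strongly continuous group on $X$ that fixes $\ker L$. It preserves $\B$ on $H^3$, hence on $X$ by density. An eigenfunction of $G$ with a nonzero eigenvalue belongs to $H^{-1}$, and then to every $H^k$ by ellipticity. Note also that
\begin{equation}\label{SH}
\Sy\cap H^{-1}=\Span_\R(\partial_1Q,\partial_2Q).
\end{equation}

\subsection{Jordan chains generated by the translations}

We need the behaviour of $Q$ at infinity, which is due to Gravejat.

\begin{theorem}[\cite{G1,G2,G3}]\label{grav}
After multiplication of $Q$ by a constant of modulus one, $|1-\rho|+|\nabla Q|\le K|x|^{-2}$, and $R\,\theta(Rx)\to\Theta(x)$ locally uniformly in $\R^2\setminus\{0\}$ as $R\to\infty$. The function $\Theta$ is smooth, homogeneous of degree $-1$ and not identically zero.
\end{theorem}

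The last assertion holds because the dipole coefficient of $\Theta$ along the direction of motion is, up to its sign, a combination with positive weights of the energy and the momentum, which are both positive.

\begin{lemma}\label{chain}
If $\varphi\in H^{-1}$ and $G\varphi=e\cdot\nabla Q$ with $e\in\R^2$, then $e=0$.
\end{lemma}

\begin{proof}
By ellipticity $\varphi\in H^1$. Near infinity, \eqref{mult} holds with $\dot\psi_1=e\cdot\nabla\ln\rho$ and $\dot\psi_2=e\cdot\nabla\theta$. By Theorem \ref{grav},
\[ \Delta\psi_2+c\partial_2\psi_1=f_1-\dot\psi_1,\qquad(2-\Delta)\psi_1+c\partial_2\psi_2=f_2-\dot\psi_2, \]
where $|x|^2f_1$ and $|x|^2f_2$ are square integrable. We eliminate $\psi_1$:
\[ \big((2-\Delta)\Delta-c^2\partial_2^2\big)\psi_2=(2-\Delta)(f_1-\dot\psi_1)-c\partial_2(f_2-\dot\psi_2). \]
We evaluate this at $Rx$, multiply by $R^3$, and let $R\to\infty$ in $\mathcal D'(\R^2\setminus\{0\})$. The functions $R\psi_2(R\,\cdot)$ and $R^3f_l(R\,\cdot)$ tend to $0$ in $L^2_{\rm loc}$. By \eqref{madelung}, $R^2(1-\rho)(R\,\cdot)\to\frac c2\partial_2\Theta$. Hence $R^3\dot\psi_1(R\,\cdot)\to-\frac c2\,e\cdot\nabla\partial_2\Theta$, while $R^2\dot\psi_2(R\,\cdot)\to e\cdot\nabla\Theta$. We obtain $2c\,e\cdot\nabla\partial_2\Theta=0$. If $e\ne0$, the decay of $\Theta$ forces first $\partial_2\Theta=0$ and then $\Theta=0$, which is false.
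\end{proof}

\section{Coercivity and reduction to point vortices}\label{sec4}

In this section and the next one, we use the variables $\ep x$ and $\ep^2t$, in which the wave is $u$, and we keep the notation $L$, $G$, $U(t)$, $X$. This multiplies $G$ by $\ep^{-2}$ and leaves $\B$ unchanged. Formulas \eqref{mult} and \eqref{gs} remain valid with $b=2\nabla\theta+2e_2$, if the coefficient $2\rho^2$ of $\psi_1$ and of $\psi_1^2$ is replaced by $2\ep^{-2}\rho^2$.

\subsection{Coercivity up to the displacements of the vortices}

We use the following localized form of the nondegeneracy theorem of del Pino, Felmer and Kowalczyk \cite{DFK}. It is Lemma 4.2 in the arXiv version of \cite{CP1}. The form is written there with a cutoff function; it equals ours by \eqref{gs}, and the estimate passes to $H^1$ by density.

\begin{lemma}[Chiron and Pacherie \cite{CP1}]\label{one}
Let $V=e^{i\vartheta}V_{\pm1}$. There are $0<R_1<D_1$ such that, for each $D>D_1$, the form $\B_{B(0,D)}$ associated with $V$ and $c=0$ is coercive in $H^1(B(0,D))$ on the kernel of
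\[ \ell(\zeta):=\Big(\int_{B(0,R_1)}(\partial_1V,\zeta),\ \int_{B(0,R_1)}(\partial_2V,\zeta),\ \int_{R_1/2<|x|<R_1}\im\frac\zeta V\Big). \]
\end{lemma}

Let $\Omega_j=B(\ep\xi_{j,n},D\ep)$. By Lemma \ref{outer}, we can fix $D>\max(D_0,D_1)$ so that $|1-\rho|+\ep|b|$ is small outside these balls. Then
\begin{equation}\label{ext}
\tilde q(\psi)\ge\tfrac14\big(|\nabla\psi|^2+\ep^{-2}\psi_1^2\big)\quad\text{on }\R^2\setminus\textstyle\bigcup\Omega_j .
\end{equation}
Let $\ell_j$ be the map $\ell$ of $e^{i\vartheta_j}V_{d_j}$, transported to $\Omega_j$ by scaling. The matrix of $\ell$ on $(\partial_1V,\partial_2V,iV)$ is diagonal and invertible. By \eqref{core}, each $\varphi\in X$ therefore has on $\Omega_j$ a unique decomposition
\[ \varphi=-v_j\cdot\nabla u+\gamma_jiu+\zeta_j,\qquad v_j\in\R^2,\quad\gamma_j\in\R,\quad\ell_j(\zeta_j)=0 . \]
We put $v(\varphi):=(v_j)_j\in\C^N$. The rest of $\varphi$ will be measured through the linearized current and density:
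\[ J(\eta):=(iu,\nabla\eta)+(i\eta,\nabla u),\qquad[\eta]^2:=\int_{\R^2}|J(\eta)|^2+\ep^{-2}(u,\eta)^2 . \]
We have $[iu]=0$. Where $\eta=u\psi$,
\begin{equation}\label{Jpsi}
J(\eta)=\rho^2(\nabla\psi_2+2\psi_1\nabla\theta),\qquad(u,\eta)=\rho^2\psi_1 .
\end{equation}
The next proposition is obtained by the splitting used in \cite{CP1} for two vortices.

\begin{proposition}\label{coer}
If $\eta=u\psi\in X$ and $v(\eta)=0$, then
\[ [\eta]^2+\int_{\R^2\setminus\bigcup\Omega_j}|\nabla\psi|^2+\ep^{-2}\psi_1^2\le K\B(\eta). \]
Moreover $\dist_X(\eta,\R iu)^2\le K_n\B(\eta)$, where $K_n$ depends on $n$.
\end{proposition}

\begin{proof}
Let $\|\zeta_j\|$ be the $H^1(B(0,D))$ norm of $\zeta_j$ in the original variables. By \eqref{core}, $\B_{\Omega_j}$ converges for this norm to the form of Lemma \ref{one}. With \eqref{phase}, we get $\B_{\Omega_j}(\eta)=\B_{\Omega_j}(\zeta_j)\ge\|\zeta_j\|^2/K$. The contribution of $\Omega_j$ to $[\eta]^2$ is at most $K\|\zeta_j\|^2$. The first inequality now follows from \eqref{split}, \eqref{ext} and \eqref{Jpsi}.

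For the second one, $\B(\eta)$ controls $\psi_2-\gamma_j$ in $L^2(\partial\Omega_j)$ by the trace theorem. By the Poincar\'e inequality on a large ball with the $\Omega_j$ removed, it then controls $\gamma_j-\gamma_1$ and the local norm of $\eta-\gamma_1iu$.
\end{proof}

\subsection{Approximate modes}

We now construct perturbations that move each $z_j$ by $v_j$. Near the vortices they are inner variations, as in Serfaty's work on the stability of Ginzburg--Landau vortices \cite{Se}. Fix smooth, compactly supported, divergence free vector fields $Y_v$, depending $\R$-linearly on $v\in\C^N$, with $Y_v=v_j$ on a fixed neighbourhood of $z_j$. Set
\[ \phi_v:=-\im\sum_j\frac{d_jv_j}{z-z_j},\qquad g_v:=\phi_v+Y_v\cdot\nabla\theta_* . \]
The function $g_v$ is smooth on $\R^2$, because
\begin{equation}\label{gv}
g_v=\im\sum_{k\ne j}d_k\frac{v_j-v_k}{z-z_k}\quad\text{near }z_j .
\end{equation}
Its Laplacian has compact support in $\R^2\setminus\Z$. Let $g_{v,n}=\chi(\ep\,\cdot)g_v$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\nabla g_{v,n}\to\nabla g_v$ and $\ep g_{v,n}\to0$ in $L^2$. We define the test functions
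\[ Z_v:=-Y_v\cdot\nabla u,\qquad\Phi_v:=Z_v+iu\,g_{v,n}. \]
Since $J(iug)=|u|^2\nabla g$, we have $[\Phi_v-Z_v]\le K|v|$. Finally, let $\omega(\varphi,\zeta):=\langle i\varphi,\zeta\rangle$ and
\[ \omega_0(v,v'):=\pi\sum_jd_j\im(\bar v_jv_j'),\qquad H(v,v'):=2\pi\re\sum_jd_j(Av)_jv'_j=\omega_0(Tv,v'). \]
The form $H$ is symmetric, so $e^{tT}$ preserves both $\omega_0$ and $H$.

\begin{lemma}\label{limits}
Uniformly for $|v|,|v'|\le1$ and for $\eta\in X$ with $[\eta]\le1$,
\begin{gather}
\B(Z_v,\eta)=O(1),\qquad\B(\Phi_v,\eta)=o(1),\qquad|\omega(\eta,Z_v)|+|\omega(\eta,\Phi_v)|=o(1),\label{lim1}\\
\B(Z_v,Z_{v'})=O(1),\qquad\B(\Phi_v,\Phi_{v'})=H(v,v')+o(1),\qquad\omega(\Phi_v,\Phi_{v'})=\omega_0(v,v')+o(1).\label{lim2}
\end{gather}
\end{lemma}

\begin{proof}
It is enough to fix $v,v'$ and to argue along subsequences of an arbitrary sequence $\eta_n=u\psi$ with $[\eta_n]\le1$.

\step1{Compactness.}
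We may assume that $J(\eta_n)$ converges weakly in $L^2(\R^2)$. By \eqref{Jpsi} and Lemma \ref{outer}, both $\psi_1$ and $\nabla\psi_2-J(\eta_n)$ tend to $0$ in $L^2_{\rm loc}(\R^2\setminus\Z)$. Hence there are constants $m_n$ and a function $\phi$ such that
\begin{equation}\label{weak}
\psi_1\to0\ \text{ and }\ \psi_2-m_n\to\phi\ \text{ in }L^2_{\rm loc}(\R^2\setminus\Z),\qquad J(\eta_n)\rightharpoonup\nabla\phi\ \text{ in }L^2(\R^2).
\end{equation}
Points have zero capacity, so $\phi\in H^1_{\rm loc}(\R^2)$.

\step2{Proof of \eqref{lim1}.}
Write $Y=Y_v$. As $L\partial_lu=0$, we have
\[ LZ_v=\sum_l\big(\Delta Y_l\,\partial_lu+2\nabla Y_l\cdot\nabla\partial_lu+2i\,\partial_2Y_l\,\partial_lu\big). \]
This function is supported in a fixed compact subset of $\R^2\setminus\Z$. By Lemma \ref{outer} it converges uniformly, and $(iu,LZ_v)\to\Delta(Y\cdot\nabla\theta_*)=\Delta g_v$ on that set. Thus
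\[ \B(Z_v,\eta_n)=\langle LZ_v,\eta_n-m_niu\rangle\to\int\phi\,\Delta g_v=-\int\nabla\phi\cdot\nabla g_v . \]
For a real test function $g$, the relation $L(iu)=0$ and an integration by parts give
\[ \B(iug,\eta)=\int\nabla g\cdot\big(J(\eta)+2(u,\eta)e_2\big). \]
So $\B(iug_{v,n},\eta_n)\to\int\nabla\phi\cdot\nabla g_v$, and $\B(\Phi_v,\eta_n)\to0$. Since $\dv Y=0$,
\[ \omega(\eta_n,Z_v)=-\frac12\int Y\cdot J(\eta_n)\to-\frac12\int Y\cdot\nabla\phi=0 . \]
Finally $|\omega(\eta_n,iug_{v,n})|=|\int(u,\eta_n)g_{v,n}|\le\ep\|g_{v,n}\|_{L^2}\to0$.

\step3{Proof of \eqref{lim2}.}
The first bound follows from the formula for $LZ_v$. By \eqref{lim1}, $\B(\Phi_v,\Phi_{v'})=\langle\Phi_v,LZ_{v'}\rangle+o(1)$. As $\Phi_v\to iu_*\phi_v$ locally uniformly away from $\Z$, the limit is $\int\phi_v\Delta g_{v'}$. By the Cauchy--Pompeiu formula and \eqref{gv},
\[ \int\frac{\Delta g_{v'}}{z-z_j}=-4\pi\,\partial_zg_{v'}(z_j)=-2\pi i\,(Av')_j . \]
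Hence $\int\phi_v\Delta g_{v'}=H(v',v)=H(v,v')$. Next, by \eqref{lim1}, $\omega(\Phi_v,\Phi_{v'})=\omega(Z_v,Z_{v'})+o(1)$, and
\[ \omega(Z_v,Z_{v'})=\frac12\int\det(Y_v,Y_{v'})\operatorname{curl}(iu,\nabla u). \]
The determinant is constant near each $z_j$. After an integration by parts we may therefore replace $(iu,\nabla u)$ by its limit $\nabla\theta_*$, whose curl is $2\pi\sum d_j\delta_{z_j}$. This gives $\omega_0(v,v')$.
\end{proof}

\subsection{The linearized motion of the vortices}

We have $v(Z_v)=v$. For $\varphi\in X$, set
\[ \N(\varphi)^2:=|v(\varphi)|^2+\B\big(\varphi-Z_{v(\varphi)}\big). \]
By Proposition \ref{coer}, $\N$ is, for each $n$, an equivalent Hilbert norm on $X/\R iu$. For any distribution $\varphi$, define $p(\varphi)\in\C^N$ by
\[ \omega_0(p(\varphi),v')=\omega(\varphi,\Phi_{v'})\quad\text{for all }v'\in\C^N . \]
Since $iG=L$, we have
\begin{equation}\label{pG}
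\omega_0(p(G\varphi),v')=\B(\varphi,\Phi_{v'})\quad\text{for }\varphi\in X.
\end{equation}

\begin{proposition}\label{reduc}
Uniformly for $\varphi\in X$,
\begin{gather}
|p(\varphi)-v(\varphi)|+|p(G\varphi)-Tp(\varphi)|\le o(1)\,\N(\varphi),\label{inter}\\
\N(\varphi)^2\le4\B(\varphi)+K|p(\varphi)|^2.\label{garding}
\end{gather}
Moreover, for all $t\in\R$ and $v,v'\in\C^N$,
\begin{equation}\label{flow}
\B(U(t)\Phi_v,\Phi_{v'})\to H(e^{tT}v,v').
\end{equation}
\end{proposition}

\begin{proof}
Let $v=v(\varphi)$ and $\eta=\varphi-Z_v$. By Proposition \ref{coer}, $[\varphi-\Phi_v]\le K\N(\varphi)$. Lemma \ref{limits} and \eqref{pG} show that $p(\varphi)=v$ and $p(G\varphi)=Tv$ up to errors $o(1)\N(\varphi)$. This proves \eqref{inter}. The same lemma gives
\[ \B(\eta)=\B(\varphi)-2\B(Z_v,\eta)-\B(Z_v)\le\B(\varphi)+K|v|\B(\eta)^{1/2}+K|v|^2 . \]
Hence $\N(\varphi)^2\le2\B(\varphi)+K|v|^2$, and \eqref{garding} follows from \eqref{inter}.

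Now let $v$ be arbitrary, $\varphi(t)=U(t)\Phi_v$ and $p(t)=p(\varphi(t))$. By \eqref{lim2}, $p(0)\to v$ and $\B(\varphi(t))=\B(\Phi_v)\le K|v|^2$. So $\N(\varphi(t))\le K(|v|+|p(t)|)$, and $|\dot p-Tp|\le o(1)(|v|+|p|)$. By Gronwall's lemma, $p(t)\to e^{tT}v$ and $\dot p(t)\to Te^{tT}v$. With \eqref{pG}, this is \eqref{flow}.
\end{proof}

\section{Proof of Theorem \ref{embedded}}\label{sec5}

\subsection{A Rellich estimate that is uniform at low frequency}

In this subsection, functions take their values in $\R+\ii\R$. We consider, outside a ball $B(0,R_0)$, the system
\begin{equation}\label{sys}
-\Delta_\rho\phi=\ii ka+\beta\cdot\nabla a,\qquad\rho^2a-h^2\Delta_\rho a=-\ii k\phi-\beta\cdot\nabla\phi .
\end{equation}
Here $h>0$ and $k\in\R\setminus\{0\}$ are constants. The function $\rho$ and the vector field $\beta$ are real and smooth, with $\dv(\rho^2\beta)=0$. We put
\[ \sigma:=\sup\big(|1-\rho|+|\beta|+|x||\nabla\rho|+|x||\nabla\beta|\big),\quad e_0:=|\nabla\phi|^2+|a|^2+h^2|\nabla a|^2,\quad e:=e_0+k^2|\phi|^2 . \]

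\begin{proposition}\label{rellich}
Consider a sequence of such systems with $h_n,k_n,\sigma_n\to0$, and smooth solutions $\phi_n,a_n\in H^1(\{|x|>R_0\})$ with $\int_{|x|>R_0}e_0\le K$. For every $M>0$ there is $K_M$ such that
\[ \limsup_{n\to\infty}\int_{|x|>r}|\nabla\phi_n|^2\le K_Mr^{-M}\quad\text{for all }r\ge2R_0 . \]
\end{proposition}

The condition $k_n\ne0$ is essential, but no lower bound on $|k_n|$ is needed.

\begin{proof}
We drop the index $n$ when possible. For $r>0$, the functions $\phi(r\,\cdot)$ and $ra(r\,\cdot)$ solve a system of the same form, with parameters $h/r$ and $kr$, and with the same $\sigma$. The product $h|k|$ is unchanged, and we may assume $h|k|\le1$.

\step1{Integral identities.}
Let $0\le\chi\le1$ be a smooth cutoff, supported in the domain and constant near infinity. Let $m$ be a constant, with $m=0$ unless $\chi$ has compact support. We multiply the first equation by $\rho^2\chi^2\overline{(\phi-m)}$, and integrate its last term by parts using $\dv(\rho^2\beta)=0$. We multiply the second equation by $\rho^2\chi^2\bar a$, and then by $\rho^2\chi^2k\bar\phi$. This gives
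\begin{gather}
\int\chi^2|\nabla\phi|^2\le K\int\Big(\chi^2|ka||\phi-m|+|\nabla\chi||\phi-m|e^{1/2}+\sigma\chi^2e\Big),\label{I1}\\
\Big|\int\chi^2\big(|a|^2+h^2|\nabla a|^2+\re(\ii k\phi\bar a)\big)\Big|\le K\int(\sigma\chi^2+h|\nabla\chi|)\,e,\label{I2}\\
\int\chi^2k^2|\phi|^2\le K\int(\chi^2+h^2|\nabla\chi|^2)\,e_0.\label{I3}
\end{gather}
Next, \eqref{sys} is the Euler--Lagrange system of the density
\[ \rho^2\Big(|\nabla\phi|^2+h^2|\nabla a|^2+\rho^2|a|^2+2\re\big(\bar a(\ii k\phi+\beta\cdot\nabla\phi)\big)\Big). \]
Suppose that the domain contains $\{|x|\ge1\}$, and let $\chi_1$ be a cutoff equal to $0$ on $B(0,1)$ and to $1$ outside $B(0,2)$. We take the inner variation along $\chi_1^2x$, which is justified by a cutoff at infinity since $e\in L^1$. Where $\chi_1=1$, the two Dirichlet terms are invariant under dilations, apart from their coefficient $\rho^2$. All the terms that involve $\beta$, $1-\rho$ or a derivative of the coefficients are bounded by $K\sigma e$. We obtain the Pohozaev inequality
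\begin{equation}\label{I4}
\Big|\int\chi_1^2\big(|a|^2+2\re(\ii k\phi\bar a)\big)\Big|\le K\sigma\int_{|x|>1}e+K\int_{1<|x|<2}e .
\end{equation}

\step2{Choice of a scale.}
We may take for $M$ an odd integer. Let $E(r)=\int_{|x|>r}e$. By \eqref{I3}, $E(2R_0)\le K$. Let $r_n$ maximize $r^ME(r)$ on $[2R_0,1/|k_n|]$. Since $k_n\to0$, it is enough to show that this maximum is bounded.

Suppose that it tends to infinity along a subsequence. Then $r_n\to\infty$. We rescale by $r_n$, multiply the solution by a constant, and keep the same notation. Now $h,\sigma\to0$, $0<|k|\le1$, and
\begin{equation}\label{norm}
E(1)=1,\qquad E(r)\le r^{-M}\quad\text{for }2R_0/r_n\le r\le1/|k| .
\end{equation}
We may assume that $k\to k_\infty\in[-1,1]$.

\step3{We have $e\to0$ in $L^1_{\rm loc}(\R^2\setminus\{0\})$.}
Let $m$ be the mean of $\phi$ on $\{1<|x|<2\}$. By \eqref{norm}, $\phi-m$ and $k\phi$ are bounded in $H^1_{\rm loc}(\R^2\setminus\{0\})$. Along a subsequence they converge in $L^2_{\rm loc}$ to functions $\phi_\infty$ and $f$, with $\nabla f=k_\infty\nabla\phi_\infty$ and $f\in L^2(\{|x|>1\})$. The second equation of \eqref{sys} gives $a\rightharpoonup-\ii f$. The first one then gives $-\Delta\phi_\infty=k_\infty f$.

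If $k_\infty\ne0$, then $f$ solves $\Delta f+k_\infty^2f=0$ on $\R^2\setminus\{0\}$ and is square integrable at infinity. By Rellich's theorem \cite{Re} and analyticity, $f=0$. So $\phi_\infty$ is constant.

If $k_\infty=0$, then $f$ is constant, hence zero. The function $\phi_\infty$ is harmonic on $\R^2\setminus\{0\}$, and $\int_{|x|>r}|\nabla\phi_\infty|^2\le r^{-M}$ for all $r>0$. By Fourier series, this integral equals $\sum_{l\ge1}\alpha_lr^{-2l}$ with $\alpha_l\ge0$. As $M$ is odd, all the $\alpha_l$ vanish, and $\phi_\infty$ is again constant.

In both cases $f=0$, and $\phi_\infty=0$ by the choice of $m$. The claim follows from \eqref{I1} and \eqref{I2} with compactly supported cutoffs.

\step4{Conclusion.}
By Step 3, $E(2)\to1$. If $k_\infty=0$, this contradicts \eqref{norm}. If $k_\infty\ne0$, then Step 3 also gives $\phi\to0$ in $L^2_{\rm loc}$. We take $\chi=\chi_1$ and $m=0$. The right-hand sides of \eqref{I2} and \eqref{I4} tend to $0$. Subtracting the integral in \eqref{I4} from twice the one in \eqref{I2}, we find
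\[ \int\chi_1^2\big(|a|^2+2h^2|\nabla a|^2\big)\to0 . \]
Then $\int\chi_1^2|\nabla\phi|^2\to0$ by \eqref{I1}, and $\int\chi_1^2k^2|\phi|^2\to0$ by \eqref{I3}. So $E(2)\to0$, a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{embedded}]
We complexify the maps $v$ and $p$, and extend $\N^2$ as a Hermitian form. The estimates of section \ref{sec4} remain true. Suppose that, along a subsequence, $G\varphi_n=\ii\mu_n\varphi_n$ with $\mu_n\ne0$, $\varphi_n\ne0$ and $\B(\varphi_n)\le0$. As $\varphi_n$ is not a multiple of $iu$, we can normalize it by $\N(\varphi_n)=1$. Then $|p(\varphi_n)|\ge1/K$ by \eqref{garding}. By \eqref{inter}, the sequence $\mu_n$ is bounded, and we may assume that $v(\varphi_n)\to v_\infty\ne0$.

Away from the zeros of $u$, write $\varphi_n=u(\psi_1+i\psi_2)$, where $\psi_1$ and $\psi_2$ take their values in $\R+\ii\R$. Proposition \ref{coer} and \eqref{weak} apply to $\varphi_n-Z_{v(\varphi_n)}$, and Lemma \ref{outer} applies to $Z_{v(\varphi_n)}$. We find, in $L^2_{\rm loc}(\R^2\setminus\Z)$, that $\psi_1\to0$ and $\nabla\psi_2\rightharpoonup\nabla\phi_*$, where
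\begin{equation}\label{phistar}
\phi_*=\phi-Y_{v_\infty}\cdot\nabla\theta_*,\qquad\nabla\phi\in L^2(\R^2).
\end{equation}
The first equation of \eqref{mult} reads $-\dv(\rho^2\nabla\psi_2)=\ii\mu_n\rho^2\psi_1+\dv(\rho^2b\psi_1)$. Hence $\phi_*$ is harmonic on $\R^2\setminus\Z$.

Take $R_0$ such that $B(0,R_0/2)$ contains the supports of the $Y_v$. By \eqref{mult}, the pair $(\psi_2,\psi_1/h)$ solves \eqref{sys} outside $B(0,R_0)$, with
\[ h=\ep/\sqrt2,\qquad k=h\mu_n,\qquad\beta=hb . \]
It belongs to $H^1$ there, since $\mu_n\ne0$. We have $k\to0$, $\sigma\le K\ep$ by Lemma \ref{outer}, and $\int e_0\le K$ by Proposition \ref{coer}. By Proposition \ref{rellich}, $\int_{|x|>r}|\nabla\phi_*|^2$ decays faster than any power of $r$. The harmonic function $\phi_*$ is therefore constant near infinity, hence on $\R^2\setminus\Z$.

By \eqref{phistar}, $\nabla(Y_{v_\infty}\cdot\nabla\theta_*)$ is then square integrable. But if $(v_\infty)_j\ne0$, its leading term at $z_j$ is nonzero and homogeneous of degree $-2$. This contradiction ends the proof.
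\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sec6}

\subsection{An invariant nonpositive subspace}

Let $\kappa=n^-(L)$. The form $H$ has real rank $2\rank A$ and satisfies $H(iv,iv)=-H(v,v)$, so its negative index is $\rank A$. By \eqref{lim2}, Lemma \ref{balance} and Proposition \ref{coer},
\begin{equation}\label{index}
N/2\le\rank A\le\kappa\le2N .
\end{equation}
By Proposition \ref{coer} again, $\B$ is coercive on a closed subspace of $X$ of finite codimension. Hence $\Pi:=(X/\ker L)_\C$, with the form $\B$, is a Pontryagin space of index $\kappa$. This means that it is the orthogonal sum of a Hilbert space and a negative definite space of dimension $\kappa$.

\begin{theorem}[Pontryagin \cite{Po}, see also \cite{IKL}]
A self-adjoint operator in a Pontryagin space of index $\kappa$ has an invariant subspace of dimension $\kappa$, contained in its domain, on which the form is nonpositive and on which its spectrum lies in the closed upper half-plane.
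\end{theorem}

The flow induces a strongly continuous group of unitary operators on $\Pi$. Its adjoint group is $U(-t)$, so its generator is skew-adjoint. We obtain an invariant subspace $\Y\subset\Pi$ of dimension $\kappa$, on which $\B\le0$ and all the eigenvalues have nonnegative real part. Write $\Y=\Y_0\oplus\Y_1$, where $\Y_0$ corresponds to the eigenvalue $0$ and $\Y_1$ to the other ones.

The preimage of $\Y$ in $X_\C$ is finite dimensional and invariant under $G$. Decomposing it into generalized eigenspaces, we lift $\Y_1$ to an invariant subspace of $X_\C$, with the same eigenvalues and the same values of $\B$. By Theorem \ref{embedded}, none of these eigenvalues is purely imaginary. Therefore
\begin{equation}\label{count}
n_u(Q_n)\ge\dim\Y_1=\kappa-\dim\Y_0 .
\end{equation}
On the preimage $\tilde\Y_0$ of $\Y_0$, the operator $G$ is nilpotent and its kernel is $(\ker L)_\C$. Thus
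\begin{equation}\label{range}
\dim G\tilde\Y_0=\dim\Y_0,\qquad G\tilde\Y_0\subset H^{-1}_\C .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{balance}, $N$ is even and $N\ne4$, so $N\ge6$.

\step1{Proof of $(i)$.}
If $\Y_1\ne0$, the real part of an unstable mode moves away from $\Sy$ exponentially fast. If $\Y_1=0$, then $\dim G\tilde\Y_0=\kappa\ge3$ by \eqref{index} and \eqref{range}. By \eqref{SH}, there is a real $\varphi\in\tilde\Y_0$ with $G\varphi\notin\Sy$. Then $U(t)\varphi$ is, modulo $\Sy$, a nonconstant polynomial in $t$, and a multiple of $\varphi$ has the required property.

\step2{Proof of $(ii)$.}
The space $\mathcal R=T^{2N}\C^N$ is a complex subspace of dimension $\nu$, on which $T$ is invertible. If $v\in\mathcal R$ and $H(v,\mathcal R)=0$, then $\omega_0(T^{2N+1}v,\cdot)=0$, so $v=0$. Thus $H$ is nondegenerate on $\mathcal R$. Since $H(iv,iv)=-H(v,v)$, its negative index on $\mathcal R$ is $\nu$.

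Fix $t_0>0$ so small that $e^{t_0T}-1$ is invertible on $\mathcal R$, and set, in the rescaled time,
\[ P_0=(e^{t_0T}-1)^{2N},\qquad P=(U(t_0)-1)^{2N}. \]
We expand $P$, and use \eqref{flow} together with the conservation of $\B$ and $H$. This gives $\B(P\Phi_v)\to H(P_0v,P_0v)$ for every $v$. For $n$ large, $\B$ is therefore negative definite on a complex subspace $\mathcal W\subset P\Pi$ of dimension $\nu$.

Since $\dim\Y_0\le2N$, the operator $(U(-t_0)-1)^{2N}$ vanishes on $\Y_0$. It is the adjoint of $P$, so $\mathcal W$ is $\B$-orthogonal to $\Y_0$. If $\dim\Y_1<\nu$, some $f\in\mathcal W\setminus\{0\}$ is orthogonal to all of $\Y$. As $\B(f)<0$, we have $f\notin\Y$, and $\B\le0$ on the space $\Y\oplus\C f$ of dimension $\kappa+1$. This is impossible in $\Pi$. Hence $\dim\Y_1\ge\nu$, and we conclude with \eqref{count}.

\step3{Proof of $(iii)$.}
Suppose that $\ker L=\Sy$. If $G^2\ne0$ on $\tilde\Y_0$, there is $\varphi\in G\tilde\Y_0$ such that $G\varphi$ is a nonzero element of $\Sy_\C$. By \eqref{range} and \eqref{SH}, its real or imaginary part contradicts Lemma \ref{chain}. So $G\tilde\Y_0\subset(\Sy\cap H^{-1})_\C$, and $\dim\Y_0\le2$. We conclude with \eqref{count} and \eqref{index}.\qed

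\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{orb}]
By Theorem \ref{main}, $n_u(Q_n)\ge1$. We fix $n$, write $Q=Q_n$, and return to the original variables. Constants may now depend on $n$.

\step1{Growth of the linearized flow.}
We consider $U(t)$ on $X/\R iQ$. By \eqref{garding} and the conservation of $\B$, it is bounded, uniformly in $t$, on the subspace $\{p(U(t)\varphi)=0\}$, which has finite codimension. So the essential spectral radius of $U(1)$ is at most $1$. Its spectral radius $e^\Lambda>1$ is then the modulus of an eigenvalue, whose eigenspace is finite dimensional and invariant under the group. Hence $G$ has an eigenvalue $\lambda$ with $\re\lambda=\Lambda$, and $\|U(t)\|\le Ke^{3\Lambda t/2}$ on the quotient for $t\ge0$.

For a solution $\varphi(t)$ in $H^1$, we have
\[ \frac d{dt}\|\varphi\|_{L^2}^2=-4\int(Q,\varphi)(iQ,\varphi)\le K\dist_X(\varphi,\R iQ)\|\varphi\|_{L^2},\qquad\|\nabla\varphi\|_{L^2}^2\le2\B(\varphi)+K\|\varphi\|^2_{L^2}. \]
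So the same growth bound holds on $H^1$. It holds on $H^3$ because $U(t)$ commutes with $G$.

\step2{The nonlinear equation.}
The rest of the argument is classical. Let $\varphi$ be an eigenfunction for $\lambda$ whose real part $\varphi_0$ is not zero. It lies in $H^3$, and $\varphi_0\notin\Sy$. In the moving frame, $Q+\zeta$ solves (GP) if $\partial_t\zeta=G\zeta+F(\zeta)$, where $\|F(\zeta)\|_{H^3}\le K\|\zeta\|_{H^3}^2$ for $\|\zeta\|_{H^3}\le1$. Take $\zeta(0)=\delta\varphi_0$. By Duhamel's formula, Step 1 and a continuity argument, for $\delta_1$ small,
\[ \|\zeta(t)-\delta U(t)\varphi_0\|_{H^3}\le K\delta^2e^{2\Lambda t}\quad\text{as long as }\delta e^{\Lambda t}\le\delta_1 . \]
We choose arbitrarily large times $t$ with $e^{\lambda t}>0$, and $\delta=\delta_1e^{-\Lambda t}$. Then $\zeta(t)=\delta_1\varphi_0+O(\delta_1^2)$.

The functions $Q$ and $\varphi_0$ are real analytic. So $iQ$, $\partial_1Q$, $\partial_2Q$ and $\varphi_0$ are linearly independent in $L^2(B(0,1))$. Moreover $|Q|$ is not constant and tends to $1$ at infinity. By analyticity, $e^{i\gamma}Q(\cdot-y)$ can thus tend to $Q$ in $L^2(B(0,1))$ only if $(y,e^{i\gamma})\to(0,1)$. Near $Q$, the orbit is therefore a smooth submanifold of $L^2(B(0,1))$ with tangent space $\Sy$. Its distance to $Q+\zeta(t)$ is at least $\delta_1/K$ if $\delta_1$ is small.
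\end{proof}

\begin{proof}[Proof of Corollary \ref{cor6}]
Everything except the last assertion follows from Lemma \ref{six}, Theorem \ref{main} and Corollary \ref{orb}. Let $\lambda_n$ be an unstable eigenvalue, with an eigenfunction normalized by $\N(\varphi_n)=1$. As $\B$ is conserved, $\B(\varphi_n)=0$. By \eqref{garding} and \eqref{inter},
\[ |p(\varphi_n)|\ge1/K,\qquad(\ep^{-2}\lambda_n-T)\,p(\varphi_n)\to0 . \]
So the distance from $\ep^{-2}\lambda_n$ to the spectrum of $T$ tends to $0$. For the configuration of \cite{LW} this spectrum is purely imaginary, and $\re\lambda_n=o(c_n^2)$.
\end{proof}

\end{document}
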